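# Lesieur-Croisot elements and the socle of the maximal algebra of quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montaner and Paniello proved that the Lesieur-Croisot elements of a nondegenerate quadratic Jordan algebra are those lying in the socle of its maximal algebra of quotients. We give a short proof over an arbitrary ring of scalars. An argument with Bergmann operators reduces the problem to finding a single minimal inner ideal, which is then produced by an elementary computation with symmetric elements. We also deduce the local Goldie theorems for quadratic Jordan algebras.

## Introduction

Goldie's theorems were carried over to linear Jordan algebras by Zelmanov [Z1, Z2], and to quadratic ones by Fernández López, García Rus and Montaner [FGM]. The latter work also characterizes the classical orders in nondegenerate algebras of finite capacity, now called Lesieur-Croisot (LC) algebras. Montaner and Tocón [MT] studied the set $LC(J)$ of elements of a nondegenerate algebra $J$ whose local algebras are LC, and showed that it is an ideal.

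Montaner and Paniello [MP, Theorem 3.5] identified this ideal inside the maximal algebra of quotients of [Mo3]:
$$LC(J)=J\cap Soc(Q_{max}(J)).$$
This equality is the basis of their extension to quadratic algebras of the theory of local orders of Fernández López and García Rus [FG1, FG2].

Their proof treats separately the strongly prime algebras with and without nonzero PI-elements. The first case rests on the local PI-theory of [Mo1, Mo2]. In the second, Goldie conditions are transferred to local algebras of an associative envelope. The conclusion is then brought back through the explicit description of $Q_{max}(J)$ and a comparison of Jordan and associative socles. Nondegenerate algebras are reached through the semi-uniform ideals and essential subdirect sums of [MT].

The proof given here needs none of these tools. It starts from the observation that an LC-element $a$ lies in the socle as soon as the socle supplies one injective element of $J_a$. It is therefore enough to consider elements whose local algebra is an Ore domain. Such an element generates a strongly prime ideal, and we need only one minimal inner ideal in an algebra of quotients of that ideal. After a single application of the McCrimmon-Zelmanov structure theorem, this becomes a direct calculation in an ample subspace. That $LC(J)$ is an ideal is now a consequence of the proof, and no longer one of its ingredients.

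Several ideas come from earlier work. The denominators in 1.5 are those of [MP, Lemma 2.2], and the fraction in Step 4 of 2.3 is that of [MP, 2.6–2.8]. Lemma 2.2 is an elementary substitute for [Mo3, Theorem 4.10]. Working with uniform elements is customary in Goldie theory [FG2, FGM]. Deriving associative Ore conditions from conditions on symmetric elements goes back to Britten [B] and Montgomery [Mg].

The paper is organized as follows. Section 0 collects preliminaries. Section 1 recalls algebras of quotients and proves the easier inclusion. Section 2 constructs the minimal inner ideal in the strongly prime case, and Section 3 proves the theorem. Section 4, on which the theorem does not depend, derives the results on local orders along the lines of [MP].

## 0. Preliminaries

**0.1.** Jordan algebras are quadratic, over a unital commutative ring $\Phi$. The products are $U_xy$ and $x^2$, with linearizations $U_{x,z}y=V_{x,y}z=\{x,y,z\}$ and $x\circ y$. The unital hull of $J$ is $\widehat J$. Put $B_{x,y}=\mathrm{Id}-V_{x,y}+U_xU_y$. We use the identities [J, Lo1]
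$$U_{U_xy}=U_xU_yU_x,\qquad U_{B_{x,y}z}=B_{x,y}U_zB_{y,x},\qquad U_xB_{y,x}=U_{x-U_xy}.$$

**0.2.** Let $I$ be an ideal of a nondegenerate algebra $J$. Then $I$ is nondegenerate, and $ann(I)=\{z\in J\mid U_zI=0\}$ is an ideal with $I\cap ann(I)=0$. If $J$ is strongly prime (prime and nondegenerate) and $I\ne0$, then $I$ is strongly prime and $ann(I)=0$ [Mc].

**0.3.** Let $J$ be nondegenerate and $a\in J$. The *local algebra* $J_a$ is the module $J/\ker U_a$ with products $U_{\bar x}\bar y=\overline{U_xU_ay}$ and $\bar x^2=\overline{U_xa}$. It is nondegenerate, and it is strongly prime if $J$ is [ACM1]. The linear bijection
$$\theta:J_a\to U_aJ,\quad \bar x\mapsto U_ax,\qquad\text{satisfies}\qquad\theta(U_{\bar x}\bar y)=U_{\theta\bar x}\,y .$$
If $J\subseteq Q$ are both nondegenerate, we regard $J_a$ as a subalgebra of $Q_a$.

**0.4.** The socle of a nondegenerate algebra $J$ is the sum of its minimal inner ideals. It is an ideal and a direct sum of simple ideals, and each of its elements $b$ is regular: $b\in U_bJ$. One has $J=Soc(J)$ exactly when $J$ has dcc on principal inner ideals. This holds in finite capacity, and implies that every nonzero inner ideal contains a minimal one [Lo2, Lo3]. Moreover, $a\in Soc(J)$ if and only if $J_a$ is unital of finite capacity [Mo1, Lemma 0.7(b)]. If $M$ is a minimal inner ideal, then $U_bJ=M$ for all $0\ne b\in M$.

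**0.5.** Let $A$ be an associative algebra with involution $*$. A submodule $H$ of symmetric elements is *ample* if it contains $x+x^*$, $xx^*$ and $xHx^*$ for all $x\in A$. It is a Jordan algebra with $U_xy=xyx$.

We use the structure theorem in the following form ([McZ, Theorem 15.2], with [ACM2, 1.1] for the PI case). *A nonzero strongly prime Jordan algebra $J$ with centroid $\Gamma$ satisfies one of the following:*

- (a) *the central closure $\Gamma^{-1}J$ is simple, unital and of finite capacity;*
- (b) *some nonzero ideal of $J$ is isomorphic to an ample subspace of a $*$-prime associative algebra.*

A $*$-prime algebra $A$ is semiprime, and in it $bAc=0$ with $0\ne b=b^*$ forces $c=0$.

**0.6.** Let $A$ be a semiprime associative algebra, and write $(L:r)=\{x\in A\mid xr\in L\}$. A left ideal $L$ is *dense* if $(L:r)c\ne0$ for all $r\in A$ and $0\ne c\in A$. Dense left ideals are closed under finite intersections.

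For $L$ dense and $q$ in the maximal left algebra of quotients $Q^l_{max}(A)$, the left ideal $(L:q)$ is dense, and $Lq=0$ implies $q=0$. Every homomorphism of left modules $L\to A$ is right multiplication by such a $q$. The elements $q$ with $qK\subseteq A$ for some dense right ideal $K$ form the subalgebra $Q_\sigma(A)$, to which any involution of $A$ extends [L].

## 1. Algebras of quotients

**1.1.** For an inner ideal $K$ of $J$ and $a\in J$, the set
$$(K:a)=\{x\in K\mid U_ax,\ x\circ a\in K\}$$
is an inner ideal. One calls $K$ *dense* if $U_c(K:a_1:\dots:a_n)\neq0$ for all $a_i\in J$ and all $0\ne c\in J$. In that case each $(K:a)$ is dense.

Let $J$ be a subalgebra of $Q$ and $q\in Q$. The inner ideal ${\cal D}_J(q)$ of *denominators* consists of the $x\in J$ such that $U_xq,\,U_qx\in J$ and the operators $U_qU_x$, $U_xU_q$, $V_{x,q}$, $V_{q,x}$ map $\widehat J$ into $J$. The condition on $U_xU_q$ follows from the others [FGM, p. 410].

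The algebra $Q$ is an *algebra of quotients* of $J$ if, for all $0\ne q\in Q$, the inner ideal ${\cal D}_J(q)$ is dense and $U_q{\cal D}_J(q)\ne0$.

**1.2.** We use the following general facts from [Mo3, Lemma 2.4, Proposition 2.8, Examples 2.3, Theorem 5.8].

- (Q1) If $Q$ is an algebra of quotients of $J$, both are nondegenerate, and $U_cK\ne0$ for all $0\ne c\in Q$ and all dense $K\subseteq J$.
- (Q2) For subalgebras $J_1\subseteq J_2\subseteq J_3$, the algebra $J_3$ is an algebra of quotients of $J_1$ if and only if $J_3$ is one of $J_2$ and $J_2$ is one of $J_1$.
- (Q3) A nondegenerate algebra is an algebra of quotients of each of its essential ideals.
- (Q4) A nondegenerate algebra $J$ has an algebra of quotients $Q_{max}(J)$ into which every algebra of quotients of $J$ maps by a homomorphism fixing $J$.

**1.3.** An element $s\in J$ is *injective* if $U_s$ is injective on $J$. A subalgebra $J$ of a unital algebra $C$ is a *classical order* in $C$ if its injective elements are invertible in $C$ and every element of $C$ has an injective denominator.

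The algebra $J$ is *LC* if it is a classical order in a nondegenerate unital algebra $C$ of finite capacity. By [FGM, Theorem 10.2], this means that $J$ is nondegenerate and that its essential inner ideals are exactly those containing an injective element. Moreover, $J$ is prime if and only if $C$ is simple. We put
$$LC(J)=\{a\in J\mid J_a\text{ is LC}\}.$$

For a subalgebra $J$ of such a $C$, the following are equivalent ([FGM, Proposition 2.10], [Mo3, Examples 2.3.5, Lemma 2.4]):

1. $J$ is a classical order in $C$.
2. $C$ is an algebra of quotients of $J$.
3. For all $0\ne c\in C$, the inner ideal ${\cal D}_J(c)$ is essential and $U_cJ\cap J\ne0$.

By (Q2), these conditions pass to every subalgebra between $J$ and $C$.

**1.4. Lemma.** *Let $Q$ be an algebra of quotients of $J$, let $a\in J$, and let $0\neq c\in U_aQ$. Then $U_cJ\cap U_aJ\ne0$.*

*Proof.* Write $c=U_aq$ and $K=({\cal D}_J(q):a)$. By (Q1),
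$$0\ne U_cK=U_aU_qU_aK\subseteq U_aJ.\qquad\square$$

**1.5. Proposition.** *Let $Q$ be an algebra of quotients of $J$ and $a\in J\cap Soc(Q)$. Then $J_a$ is a classical order in $Q_a$. In particular, $a\in LC(J)$.*

*Proof.* Since $Q_a$ has finite capacity, it suffices to check condition 3 of 1.3. Let $0\ne\bar q\in Q_a$, and put $D={\cal D}_J(q)$ and $K=(D:a)$. The proof of 1.4 gives $0\ne U_{\bar q}\bar K\subseteq J_a$.

The image $\bar K$ meets every nonzero inner ideal of $J_a$. Indeed, given $0\ne \bar c\in J_a$, density provides $x\in(K:c:a)$ with $U_{U_ac}x\ne0$. Then $0\ne U_{\bar c}\bar x=\overline{U_cU_ax}\in\bar K$.

It remains to see that each $x\in K$ gives a denominator $\bar x$ of $\bar q$. The elements $x$, $x\circ a$, $U_ax$ and $U_aU_xa$ lie in $D$, the last because $U_xa\in K$. Hence, for $z\in J$, the following elements lie in $J$:
$$U_qU_ax,\quad U_qU_{U_ax}z,\quad U_qU_aU_xa,\quad \{q,U_ax,z\},\quad \{x,a,q\}=(x\circ a)\circ q-\{q,x,a\}.$$
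They represent $U_{\bar q}\bar x$, $U_{\bar q}U_{\bar x}\bar z$, $U_{\bar q}\bar x^2$, $\{\bar q,\bar x,\bar z\}$ and $\bar x\circ\bar q$, respectively. It follows that $\{\bar x,\bar q,\bar z\}=(\bar x\circ\bar q)\circ\bar z-\{\bar q,\bar x,\bar z\}$ lies in $J_a$. Finally, Macdonald's principle gives
$$U_xU_aq=U_{x\circ a}q+U_{U_ax,x}q-U_aU_xq-a\circ\big(\{x,q,x\circ a\}-a\circ U_xq\big)\in J,$$
so $U_{\bar x}\bar q\in J_a$. $\square$

**1.6.** Let $Q$ be an algebra of quotients of $J$. We call $0\ne v\in J$ *$Q$-minimal* if $v\in U_bQ$ for every $0\ne b\in U_vJ$. This property is easy to transport from one algebra to another.

**1.7. Lemma.** *Let $J$ be nondegenerate.*

*(i) A $Q$-minimal element of $J$ lies in $Soc(Q)$.*

*(ii) Let $I$ be an ideal of $J$ and $Q'$ an algebra of quotients of $I$. A $Q'$-minimal element of $I$ is a $Q_{max}(J)$-minimal element of $J$.*

*Proof.* (i) Let $v$ be $Q$-minimal. By 1.4, any nonzero inner ideal $M\subseteq U_vQ$ of $Q$ contains a nonzero $b\in U_vJ$. Then $v\in U_bQ\subseteq M$. So $U_vQ$ is a minimal inner ideal containing $v$.

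(ii) The ideal $E=I\oplus ann(I)$ is essential in $J$. Checking the definition componentwise shows that $Q'\oplus ann(I)$ is an algebra of quotients of $E$. By (Q3) and (Q4), $J$ maps to $Q_{max}(E)$, injectively since $E$ is essential. By (Q2), $Q_{max}(E)$ is then an algebra of quotients of $J$. So (Q4) gives homomorphisms
$$Q'\to Q_{max}(E)\to Q_{max}(J)$$
fixing $I$.

Let $v\in I$ be $Q'$-minimal and $0\ne b\in U_vJ$. Since $b\in I$, there is $0\ne b'\in U_bI\subseteq U_vI$. Then $v\in U_{b'}Q'$, and applying the homomorphisms gives $v\in U_{b'}Q_{max}(J)\subseteq U_bQ_{max}(J)$. $\square$

## 2. Strongly prime Jordan algebras with Ore elements

**2.1.** We call a nonzero element $u$ of a nondegenerate algebra $J$ an *Ore element* if, for all nonzero $b,b'\in U_uJ$:

- (O1) $U_bx=0$ with $x\in J$ implies $U_ux=0$;
- (O2) $U_bJ\cap U_{b'}J\ne0$.

If $I$ is an ideal of $J$, then every nonzero $v\in U_uI$ is an Ore element of $I$. Condition (O1) passes to $v$ because $U_ux=0$ implies $U_vx=0$. For (O2), let $b,b'\in U_vI$ be nonzero, and choose nonzero $d\in U_bI$ and $d'\in U_{b'}I$. Then $U_bI\cap U_{b'}I\supseteq U_dJ\cap U_{d'}J\ne0$.

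In the next two lemmas, $A$ is a $*$-prime associative algebra, $H$ is a nondegenerate ample subspace of $A$, and $S=Q_\sigma(A)$. Put
$$\widetilde H=\{q\in S\mid q=q^*,\ \text{and } lql^*\in H\text{ for all $l$ in some dense left ideal of }A\}.$$

**2.2. Lemma.** *The set $\widetilde H$ is an algebra of quotients of $H$, and $p\widetilde Hp^*\subseteq\widetilde H$ for all $p\in S$.*

*Proof.* Clearly $\widetilde H$ is a submodule containing $H$. Let $p\in S$, and let $q\in\widetilde H$ with corresponding dense left ideal $L$. For $l\in(L:p)$, the elements $(lp)q(lp)^*$ and $(lp)(lp)^*$ lie in $H$. Thus $pqp^*,\,pp^*\in\widetilde H$, and $\widetilde H$ is a Jordan algebra.

For a dense left ideal $L$, let $K(L)$ be the span of the elements $l^*hl$ with $l\in L$ and $h\in H\cup\{1\}$. It is contained in $H\cap L$. It is an inner ideal of $H$, since $xhx=x^*hx$ for $x\in K(L)$. For $a\in H$ we have
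$$K\big(L\cap(L:a)\big)\subseteq(K(L):a),\tag{1}$$
because $x=l^*hl$ satisfies $U_ax=(la)^*h(la)$ and $x\circ a=(l+la)^*h(l+la)-x-U_ax$.

Fix $q\in\widetilde H$. Any dense left ideal contains a dense left ideal $L$ such that $Lq\subseteq A$ and $lql^*\in H$ for all $l\in L$. We claim that, for such an $L$,
$$K(L)\subseteq{\cal D}_H(q),\qquad\text{and}\qquad qK(L)q=0\ \Rightarrow\ q=0.\tag{2}$$

Let $x\in K(L)$ and $t=xq\in A$. Then $xqx=xqx^*\in H$, and $qxq$ is a linear combination of elements $(lq)^*h(lq)\in H$. For $h\in H\cup\{1\}$, the remaining products are
$$t^*ht,\qquad tht^*,\qquad th+(th)^*,\qquad t^*h+(t^*h)^*,$$
all of which lie in $H$. This proves the inclusion.

Now suppose $qK(L)q=0$. For $l\in L$, the element $y=lql^*\in H$ satisfies $yHy=0$, so $y=0$. Linearizing, $lqm^*=-mql^*$ for all $l,m\in L$. Put $z=lqm^*\in A$. Replacing $l$ by $rl$ gives $rz=zr^*$ for all $r\in A$. Also
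$$z^2=-mq(l^*l)qm^*=0.$$
Hence $zrz=z^2r^*=0$ for all $r$, and $z=0$ by semiprimeness. Thus $LqL^*=0$, and $q=0$. This proves (2).

By (1) and (2), the latter applied to the nonzero elements of $H$, every $K(L)$ is dense in $H$. The lemma now follows from (2). $\square$

**2.3. Lemma.** *If $u$ is an Ore element of $H$, then every nonzero element of $U_uH$ is $\widetilde H$-minimal.*

*Proof.* Call $s\in H$ *admissible* if $usu\ne0$. In Steps 1–4, $s$ is an arbitrary admissible element.

*Step 1. If $n\in uA$ and $usn=0$, then $n=0$.*

Write $n=uc$. For $r\in A$, put $x=cr+r^*c^*\in H$, so that $uxu=nru+ur^*n^*$. Since $usn=0=n^*su$, we have $(usu)x(usu)=0$. By (O1),
$$nru+ur^*n^*=0.$$
Multiplying on the left by $us$ gives $usu\,r^*n^*=0$. As $r$ is arbitrary, $n=0$ by 0.5.

*Step 2. For each $r\in A$ there is a product $w=(uh_1)\cdots(uh_k)$, with all $h_i$ admissible, such that $w\cdot uru\in Ausu$.*

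Put $y=sur+r^*us\in H$. Then
$$us\cdot uru=uyu-ur^*\cdot usu.$$
If $uyu=0$, take $w=us$. Otherwise, (O2) gives $h\in H$ with
$$0\ne(uyu)h(uyu)\in U_{usu}H\subseteq Ausu.$$
Then $y$ and $h$ are admissible, and we take $w=(uy)(uh)(us)$.

*Step 3. The left ideal $L=\{x\in A\mid xu\in Ausu\}$ is dense.*

Suppose $(L:r)c=0$ with $r,c\in A$. Let $p\in A$, and apply Step 2 to $pr$. This gives $w$ with $wup\in(L:r)$, so that $w\cdot upc=0$. Repeated use of Step 1 yields $upc=0$. Thus $uAc=0$, and $c=0$.

*Step 4. There is $q\in S$ with $qsu=u$.*

For $x\in L$, write $xu=x'usu$ and set $f(x)=x'u$. This is well defined: $x'usu=0$ means $us(ux'^*)=0$, whence $x'u=0$ by Step 1. So $f:L\to A$ is a homomorphism of left modules, and is right multiplication by some $q\in Q^l_{max}(A)$. For $x\in L$ we have $xqsu=x'usu=xu$. Hence $qsu=u$.

For $z\in L^*$, write $uz=usuz'$ with $z'\in A$. Then $xqz=x'uz=xuz'$ for all $x\in L$, so $qz=uz'\in A$. Since $L^*$ is a dense right ideal, $q\in S$.

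*Step 5. Conclusion.*

Let $0\ne b=usu\in U_uH$, and choose $h\in H$ with $bhb\ne0$. Then $suhus$ is admissible. Step 4, applied to it, gives $q\in S$ with $u=q(suhus)u=tb$, where $t=qsuh\in S$. Taking adjoints, $u=bt^*$. By 2.2,
$$u\widetilde Hu=b\,(t^*\widetilde Ht)\,b\subseteq b\widetilde Hb.$$
If $0\ne v\in U_uH$, this applies to every nonzero $b\in U_vH\subseteq U_uH$, and gives $v\in U_b\widetilde H$. $\square$

**2.4. Proposition.** *A strongly prime Jordan algebra $J$ with an Ore element $u$ contains a $Q_{max}(J)$-minimal element.*

*Proof.* We apply 0.5. In case (a), $C=\Gamma^{-1}J$ is an algebra of quotients of $J$. Indeed, if $0\ne q=\gamma^{-1}x$, then ${\cal D}_J(q)$ contains the nonzero ideal $\gamma^2J$, which is dense by 0.2, and $U_q\gamma^2J=U_xJ\neq0$. A minimal inner ideal of $C$ therefore contains a nonzero element of $J$, which is $C$-minimal by 0.4.

In case (b), let $H$ be the ideal in question. By 0.2 and 2.1, $U_uH$ contains an Ore element of $H$. By 2.2 and 2.3, $H$ has an $\widetilde H$-minimal element.

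In both cases 1.7(ii) finishes the proof. $\square$

## 3. Nondegenerate Jordan algebras

Throughout this section, $J$ is nondegenerate and $Q=Q_{max}(J)$.

**3.1. Lemma.** *The ideal $N$ generated by an Ore element $u$ of $J$ has nonzero intersection with $Soc(Q)$.*

*Proof.* The algebra $J/ann(N)$ is nondegenerate: if $U_xJ\subseteq ann(N)$, then $U_xN\subseteq N\cap ann(N)=0$.

To see that it is prime, let $P_1,P_2$ be ideals of $J$ not contained in $ann(N)$. Then $U_uP_i\ne0$, for otherwise $N\subseteq ann(P_i)$, and hence $P_i\subseteq ann(N)$. By (O2), the ideal $P=N\cap P_1\cap P_2$ is nonzero. Thus $0\ne U_PP\subseteq N\cap U_{P_1}P_2$, so $U_{P_1}P_2\not\subseteq ann(N)$.

Since $N$ embeds as an ideal in $J/ann(N)$, it is strongly prime. By 2.1, $U_uN$ contains an Ore element of $N$. By 2.4, $N$ has a $Q_{max}(N)$-minimal element, and by 1.7 this element lies in $Soc(Q)$. $\square$

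**3.2. Lemma.** *If $a\in LC(J)$ and $0\neq c\in U_aJ$, then $U_cJ$ contains an Ore element of $J$.*

*Proof.* Let $J_a$ be a classical order in the nondegenerate algebra $C$ of finite capacity, and write $c=\theta\bar x$. Choose a minimal inner ideal $M\subseteq U_{\bar x}C$ of $C$. By 1.4, $M$ contains a nonzero $\bar y\in U_{\bar x}J_a$.

Let $\beta,\beta'\in U_{\bar y}J_a$ be nonzero. Then $U_\beta C=M$ contains both $\bar y$ and $\beta'$. The first fact gives $U_{\bar y}=U_\beta U_zU_\beta$ for some $z\in C$, which implies (O1). The second gives (O2), by 1.4. So $\bar y$ is an Ore element of $J_a$. By the formula in 0.3, $\theta\bar y\in U_cJ$ is an Ore element of $J$. $\square$

**3.3. Theorem** [MP, Theorem 3.5]. *For every nondegenerate Jordan algebra $J$,*
$$LC(J)=J\cap Soc(Q_{max}(J)).$$

*Proof.* Let $I$ be the ideal $J\cap Soc(Q)$ of $J$. By 1.5, $I\subseteq LC(J)$. For the converse, let $0\ne a\in LC(J)$.

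We first show that the ideal $\bar I$ of $J_a$ is essential as an inner ideal. It suffices to show that $U_{\bar x}\bar I\ne0$ whenever $\bar x\ne0$. If $U_{\bar x}\bar I=0$, then $0\ne U_ax\in ann(I)$. By 3.2, $ann(I)$ contains an Ore element. By 3.1 it then meets $I$, contrary to 0.2.

Since $J_a$ is LC, there is $m\in I$ such that $\bar m$ is injective in $J_a$. The element $b=U_am$ lies in $Soc(Q)$, so $b=U_by$ for some $y\in Q$. By 0.1,
$$U_bB_{y,b}=U_{b-U_by}=0.$$

We claim that $U_aB_{y,b}=0$ on $Q$. Suppose instead that $c=U_aB_{y,b}z\ne0$ for some $z\in Q$. By 1.4, there are $x,x'\in J$ with
$$0\ne U_ax=U_cx'=U_aB_{y,b}\,U_zB_{b,y}U_ax'.$$
Applying $U_aU_m$ gives $U_aU_mU_ax\in U_bB_{y,b}Q=0$. Thus $U_{\bar m}\bar x=0$ with $\bar x\ne0$, contradicting the injectivity of $\bar m$.

It follows that $U_{B_{b,y}a}=B_{b,y}U_aB_{y,b}=0$. By nondegeneracy, $B_{b,y}a=0$, that is,
$$a=\{b,y,a\}-U_bU_ya\in Soc(Q).\qquad\square$$

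**3.4. Corollary** [MT, Theorem 5.13]. *The set $LC(J)$ is an ideal of $J$.* $\square$

## 4. Local orders

**4.1.** An element $x\in J$ is *semi-injective* if $U_x^2y=0$ with $y\in J$ implies $U_xy=0$. An element $x$ of an algebra $\Sigma$ is *locally invertible* if it is invertible in $U_e\Sigma$ for some idempotent $e$. Equivalently, $x\in U_{x^2}\Sigma$ [FG1, p. 1032].

As in [MP], a subalgebra $J$ is a *local order* in $\Sigma$ if:

- (LO1) its semi-injective elements are locally invertible in $\Sigma$;
- (LO2) every $q\in\Sigma$ lies in $U_x\Sigma$ for some semi-injective $x\in J$ such that $U_xJ$ is a classical order in $U_x\Sigma$.

**4.2. Lemma** (compare [A] and [MP, 4.13, 4.14]). *Let $\Sigma=Soc(\Sigma)$ be nondegenerate.*

*(i) Every finite subset of $\Sigma$ lies in $U_e\Sigma$ for some idempotent $e$.*

*(ii) If a subalgebra $J$ meets every nonzero inner ideal of $\Sigma$, then for each $z\in\Sigma$ there is $w\in J$ with $U_w\Sigma=U_z\Sigma$.*

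*Proof.* (i) We may assume that $\Sigma$ is simple and not unital. Then $\Sigma$ is $A^+$ or an ample subspace of $A$, where $A$ is a simple associative algebra [McZ, Theorem 15.5] equal to its socle [FT, Proposition 4.1]. Litoff's theorem and its version with involution [BMM, 4.3.11, 4.6.15] place the subset in $eAe$ for an idempotent $e$, which is symmetric in the second case. In that case $e=ee^*\in\Sigma$.

(ii) Write the unit of $\Sigma_z$ as a sum of orthogonal division idempotents $\bar e_i$. Each nonzero inner ideal $\theta(U_{\bar e_i}\Sigma_z)$ of $\Sigma$ contains a nonzero element $w_i\in J$. Put $w=\sum_i w_i$. Then $\theta^{-1}w$ is invertible in $\Sigma_z$, so $U_w\Sigma=U_z\Sigma$ by 0.3. $\square$

**4.3. Theorem** [MP, Theorem 5.4]. *If $J$ is nondegenerate, then $I=LC(J)$ is a local order in $\Sigma=Soc(Q_{max}(J))$.*

*Proof.* By 3.3, $I=J\cap\Sigma$. We first check that $\Sigma$ is an algebra of quotients of $I$. We have ${\cal D}_J(q)\cap I\subseteq{\cal D}_I(q)$ for $q\in\Sigma$, and $(K\cap I:a)=(K:a)\cap I$ for $a\in I$. So it suffices to show that $U_c(K\cap I)\ne0$ for $K$ dense in $J$ and $0\ne c\in\Sigma$. Replacing $c$ by a nonzero element of $U_cJ\cap J$, we may assume $c\in I$. Choose $k\in K$ with $d=U_ck\ne0$. Then $0\ne U_dI\subseteq U_c(K\cap I)$.

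By 1.5, $I_x$ is therefore a classical order in $\Sigma_x$ for all $x\in I$. If $x$ is semi-injective, then $\bar x$ is injective in $I_x$, and hence invertible in $\Sigma_x$. Thus $x\in U_x\Sigma=U_x^3\Sigma\subseteq U_{x^2}\Sigma$, which is (LO1).

Given $q\in\Sigma$, Lemma 4.2 provides an idempotent $e$ and an element $x\in I$ with $q\in U_e\Sigma=U_x\Sigma$. Then $x$ is invertible in $U_e\Sigma$, so it is semi-injective in $\Sigma$. The map $U_x$ induces an isomorphism $\Sigma_{x^2}\to U_x\Sigma$ carrying $I_{x^2}$ onto $U_xI$. This gives (LO2). $\square$

**4.4. Theorem** [MP, Theorem 5.5]. *A Jordan algebra $J$ is a local order in a nondegenerate algebra $\Sigma$ with dcc on principal inner ideals if and only if $J$ is nondegenerate and $J=LC(J)$. In that case, $J_a$ is a classical order in $\Sigma_a$ for all $a\in J$, and $J$ is strongly prime if and only if $\Sigma$ is simple.*

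*Proof.* Sufficiency is 4.3. Conversely, let $J$ be a local order in $\Sigma=Soc(\Sigma)$. Apply (LO2) to the idempotent of 4.2(i), and then use 1.3. This gives:

$(*)$ Every finite subset of $\Sigma$ lies in a subalgebra $C=U_e\Sigma\cong\Sigma_e$, with $e$ idempotent, in which $J'=J\cap C$ is a classical order.

In particular, $J$ is nondegenerate and meets every nonzero inner ideal of $\Sigma$. Given $a\in J$, choose such a $C$ containing $a$. Then $J'_a\subseteq J_a\subseteq\Sigma_a=C_a$, the last equality holding because $U_a=U_aU_e$. By 1.5 and 1.3, $J_a$ is a classical order in $\Sigma_a$.

If $\Sigma$ has two distinct simple summands, they meet $J$ in nonzero orthogonal ideals, so $J$ is not prime. If $\Sigma$ is simple, each $C$ is strongly prime of finite capacity, hence simple, and so each $J'$ is prime. Any two nonzero ideals of $J$ meet a common $J'$, so $J$ is prime. $\square$

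**4.5.** By [FGM, Theorem 9.3], a nondegenerate algebra is *Goldie* if and only if it is a classical order in a nondegenerate artinian algebra. Equivalently, it has finite uniform dimension and each of its nonzero ideals contains a uniform element.

Here $u\neq 0$ is *uniform* if all nonzero elements of $U_u\widehat J$ have the same annihilator as $u$. This is equivalent to $J_u$ being a domain [FGM, Proposition 8.4]. An element $x$ has *finite uniform dimension* if $J_x$ does; by [DM, Proposition 2.4], this can equally be expressed through the inner ideals of $J$ contained in $U_xJ$. An algebra is *locally artinian* if all its local algebras are artinian.

**4.6. Theorem** [MP, Theorem 5.6]. *For a Jordan algebra $J$, the following are equivalent:*

1. *$J$ is a local order in a nondegenerate locally artinian algebra $\Sigma$.*
2. *$J$ is nondegenerate, has acc on annihilators of elements, and all its elements have finite uniform dimension.*
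3. *$J$ is nondegenerate and $J_x$ is Goldie for all $0\ne x\in J$.*

*In that case, $J$ is strongly prime if and only if $\Sigma$ is simple.*

*Proof.* (1)$\Rightarrow$(2). Since $\Sigma=Soc(\Sigma)$, Theorem 4.4 shows that $J$ is nondegenerate and that each $J_x$ is Goldie. It also gives the last assertion of the theorem. Only the chain condition remains.

For a classical order $J'$ in $C$ and $x\in J'$, one has $ann_{J'}(x)=J'\cap ann_C(x)$ [FGM, Proposition 2.8]. By $(*)$, it follows that $ann_J(x)=J\cap ann_\Sigma(x)$ for $x\in J$. By 4.2(ii) and regularity, the inner ideal $ann_\Sigma(x)$ is then the union of the sets $U_w\Sigma$ with $w\in ann_J(x)$. So ascending chains of annihilators of elements of $J$ lift to $\Sigma$, where they terminate [FGL].

(2)$\Rightarrow$(3). Let $\bar y$ be a nonzero element of an ideal of $J_x$. Among the nonzero elements of $U_{\theta\bar y}J$, choose $u$ with maximal annihilator. Then $u$ is uniform, and $\bar z=\theta^{-1}u$ belongs to the given ideal. Since $(J_x)_{\bar z}\cong J_u$ is a domain, $\bar z$ is uniform. Hence $J_x$ is Goldie.

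(3)$\Rightarrow$(1). By 4.4, $J$ is a local order in a nondegenerate algebra $\Sigma=Soc(\Sigma)$. Given $z\in\Sigma$, choose $w\in J$ with $U_w\Sigma=U_z\Sigma$. The Goldie algebra $J_w$ is a classical order in $\Sigma_w$. So $\Sigma_w$ is artinian, by the uniqueness of classical algebras of quotients [FGM, Section 2]. The inner ideals of $\Sigma_z$ and of $\Sigma_w$ both correspond under $\theta$ to the inner ideals of $\Sigma$ contained in $U_z\Sigma$. Hence $\Sigma_z$ is artinian. $\square$

## References

[A] P. N. Ánh, Simple Jordan algebras with minimal ideals, Comm. Algebra 14 (1986), 489–492.

[ACM1] J. A. Anquela, T. Cortés, F. Montaner, Local inheritance in Jordan algebras, Arch. Math. 64 (1995), 393–401.

[ACM2] J. A. Anquela, T. Cortés, F. Montaner, The structure of primitive quadratic Jordan algebras, J. Algebra 172 (1995), 530–553.

[BMM] K. I. Beidar, W. S. Martindale III, A. V. Mikhalev, Rings with Generalized Identities, Marcel Dekker, 1996.

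[B] D. J. Britten, On prime Jordan rings $H(R)$ with chain condition, J. Algebra 27 (1973), 414–421.

[DM] A. D'Amour, K. McCrimmon, The local algebras of Jordan systems, J. Algebra 177 (1995), 199–239.

[FG1] A. Fernández López, E. García Rus, Prime Jordan algebras satisfying local Goldie conditions, J. Algebra 174 (1995), 1024–1048.

[FG2] A. Fernández López, E. García Rus, Nondegenerate Jordan algebras satisfying local Goldie conditions, J. Algebra 182 (1996), 52–59.

[FGL] A. Fernández López, E. García Rus, O. Loos, Annihilators of elements of the socle of a Jordan algebra, Comm. Algebra 22 (1994), 2837–2844.

[FGM] A. Fernández López, E. García Rus, F. Montaner, Goldie theory for Jordan algebras, J. Algebra 248 (2002), 397–471.

[FT] A. Fernández López, M. I. Tocón, Strongly prime Jordan pairs with nonzero socle, Manuscripta Math. 111 (2003), 321–340.

[J] N. Jacobson, Structure Theory of Jordan Algebras, University of Arkansas Lecture Notes in Mathematics 5, 1981.

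[L] S. Lanning, The maximal symmetric ring of quotients, J. Algebra 179 (1996), 47–91.

[Lo1] O. Loos, Jordan Pairs, Lecture Notes in Mathematics 460, Springer, 1975.

[Lo2] O. Loos, On the socle of a Jordan pair, Collect. Math. 40 (1989), 109–125.

[Lo3] O. Loos, Finiteness conditions in Jordan pairs, Math. Z. 206 (1991), 577–587.

[Mc] K. McCrimmon, Strong prime inheritance in Jordan systems, Algebras Groups Geom. 1 (1984), 217–234.

[McZ] K. McCrimmon, E. Zelmanov, The structure of strongly prime quadratic Jordan algebras, Adv. Math. 69 (1988), 133–222.

[Mo1] F. Montaner, Local PI-theory of Jordan systems, J. Algebra 216 (1999), 302–327.

[Mo2] F. Montaner, Local PI-theory of Jordan systems II, J. Algebra 241 (2001), 473–514.

[Mo3] F. Montaner, Algebras of quotients of Jordan algebras, J. Algebra 323 (2010), 2638–2670.

[MP] F. Montaner, I. Paniello, Local orders in Jordan algebras, arXiv:1702.08816.

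[MT] F. Montaner, M. I. Tocón, Local Lesieur-Croisot theory of Jordan algebras, J. Algebra 301 (2006), 256–273.

[Mg] S. Montgomery, Rings of quotients for a class of special Jordan rings, J. Algebra 31 (1974), 154–165.

[Z1] E. Zelmanov, Goldie's theorem for Jordan algebras, Siberian Math. J. 28 (1987), 44–52.

[Z2] E. Zelmanov, Goldie's theorem for Jordan algebras II, Siberian Math. J. 29 (1988), 68–74.
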